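\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mX}{\mathrm{X}}
\newcommand{\mY}{\mathrm{Y}}
\newcommand{\mZ}{\mathrm{Z}}
\newcommand{\mW}{\mathrm{W}}
\newcommand{\NS}{\mathscr{N}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\step}{\medskip\noindent$\star$\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE All the invisible and trapping heights\\[6pt] of a branch one wavelength wide}\\[14pt]
{\small -- Claude. Autonomous unpublished manuscript --}
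\end{center}

\noindent\textbf{Abstract.} We study the Helmholtz equation with Neumann boundary conditions in a strip of unit width carrying a branch of height $L$ which is one wavelength wide. For wavenumbers $k<\pi$, Chesnel and Pagneux proved that this waveguide is perfectly invisible for infinitely many $L$, and supports trapped modes for infinitely many $L$, under assumptions on the scattering matrices of a limit geometry. We settle both questions for all $k>0$ and all $L>1$, without assumptions. If $k<\pi$, each phenomenon occurs exactly once in each interval of an explicit periodic family, and nowhere else. If $k\ge\pi$, neither of them ever occurs. We also prove that, for every $k<\pi$, both occur infinitely often in every symmetric staircase whose steps are half a wavelength long.\\

\noindent\textbf{Key words.} Waveguides, invisibility, trapped modes, non-scattering waves, corner singularities.

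\section{Introduction}

We are concerned with time-harmonic waves in a two-dimensional waveguide with sound hard walls which coincides with the strip $\R\times(0;1)$ outside a bounded region. If the wavenumber $k$ is less than $\pi$, the piston modes $e^{\pm ikx}$ are the only ones to propagate. Far from the defect, the scattering of $e^{ikx}$ is then described by a \textit{reflection} coefficient $\mathcal{R}$ and a \textit{transmission} coefficient $\mathcal{T}$, with
\[
|\mathcal{R}|^2+|\mathcal{T}|^2=1.
\]
The waveguide is \textit{perfectly invisible} when $\mathcal{R}=0$ and $\mathcal{T}=1$, that is when the scattered field decays at both ends.

The first part of the article deals with this property. Small non reflecting perturbations of the walls were obtained in \cite{BoNa}. Perfect invisibility was reached in \cite{BoCN} with three thin chimneys and in \cite{ChNP} with three long branches. Penetrable obstacles and approximate cloaking are treated in \cite{BeBC,ChHN}, and \cite{Ches} is a recent survey. The work closest to ours is \cite{ChPa}, where Chesnel and Pagneux use a single branch, of height $L$ and of width $2\pi/k$. Their key observation is that $\cos(kx)$ solves the problem for every $L$, so that only one real condition is left. By an asymptotic analysis as $L\to+\infty$, they show \cite[Thm.~2.1]{ChPa} that $\mathcal{T}=1$ for infinitely many $L$, provided that $k<\pi$ and that a coupling coefficient $S^\infty_{12}$ of the waveguide with an infinite branch is not zero. This condition is checked there numerically, for one value of $k$. We prove that it holds for all $k\in(0;\pi)$, and we go on to find all the pairs $(k,L)$ for which perfect invisibility occurs. For $k<\pi$, there is exactly one such height in each interval
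\[
1+\frac{2\pi}{k\sqrt3}\,m<L<1+\frac{2\pi}{k\sqrt3}\Big(m+\frac14\Big),\qquad m=1,2,\dots,
\]
and no other. For $k\ge\pi$ there is none.

The second part is devoted to \textit{trapped modes}, the non zero solutions with finite energy. Here they always correspond to eigenvalues embedded in the continuous spectrum. Existence proofs generally rely on a symmetry with respect to the axis of the guide \cite{EvLV}, or on a small parameter as in \cite{CaDN} (shallow box) and \cite{ZhLL} (thin opening); see also \cite{ChPa2}, where both the geometry and $k$ are tuned. In the waveguide with one branch, trapped modes are obtained in \cite[Thm.~3.1]{ChPa} for infinitely many $L$ under two conditions on a $4\times4$ augmented scattering matrix, and the authors leave open how to do without the second one. We remove both conditions and again give the full list. For $k<\pi$, there is exactly one trapping height in each interval
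\[
\frac{m\pi}{k}<L<\frac{m\pi}{k}+1-\frac{\arctan k}{k},\qquad m=1,2,\dots,
\]
and no other. For $k\ge\pi$ there is none. Finally, we consider the staircase geometries which are explored numerically in \cite{ChPa}, and we prove the two existence results for all of them, with no assumption on the heights of the steps.

For the single branch we do not use asymptotic analysis. We take as unknown the flux through the aperture, which is classical \cite{LiMc}, and we reduce the problem to a monotone scalar equation. The non existence results come from a test function obtained by moving a zero of the Fourier transform of the flux, a device borrowed from the theory of orthogonal polynomials. For staircases, we use a variant of a constrained eigenvalue problem introduced in \cite[\S3]{BoCN} to exhibit an obstruction to invisibility. We combine it with Bohr's method of vertical translates for Dirichlet series and with the singularity of the field at a corner. That corners prevent a field from being too regular is also the theme of \cite{BlPS,ElHu} for scattering in free space.

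The article is organized as follows. Perfect invisibility is studied in Section \ref{SecInv}, trapped modes in Section \ref{SecTrap} and staircases in Section \ref{SecStair}. Section \ref{SecConclu} lists what remains open, and an Annex gathers some auxiliary results. Our main results are Theorem \ref{ThmInv} (all invisible heights), Theorem \ref{ThmTrap} (all trapping heights) and Theorem \ref{ThmStair} (staircases).

\section{Perfectly invisible modes}\label{SecInv}

\subsection{Setting}

Let $k>0$, $\ell=\pi/k$ and $L>1$. In the waveguide $\Om_L:=\big(\R\times(0;1)\big)\cup\big((-\ell;\ell)\times[1;L)\big)$, we study the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta v+k^2v&=&0&\mbox{ in }\Om_L\\[3pt]
\partial_nv&=&0&\mbox{ on }\partial\Om_L.
\end{array}
\end{equation}
Solutions are weak solutions which are in $\mH^1$ on bounded subsets. The theorems will be stated in these variables, but everywhere else we multiply lengths by $k$. The equation becomes $\Delta v+v=0$, and the waveguide consists of the strip $\Pi:=\R\times(0;h)$ and of the branch $I\times(h;h+d)$, glued along the \textit{aperture} $I\times\{h\}$, where
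\[
I:=(-\pi;\pi),\qquad h:=k,\qquad d:=k(L-1).
\]
For $n\in\N:=\{0,1,\dots\}$, set
\[
\varphi_n(y):=\sqrt{\kappa_n}\cos\frac{n\pi(h-y)}{h},\qquad t_n:=1-\frac{n^2\pi^2}{h^2},
\]
with $\kappa_0=1/h$ and $\kappa_n=2/h$ for $n\ge1$. Let $N$ be the integer part of $h/\pi$, so that $t_n\ge0$ exactly when $n\le N$. Denote by $\mZ_n$ the space of solutions of $z''+t_nz=0$ on $\R$. An \textit{incident field} is a function
\[
v^{\inc}(x,y)=\sum_{n=0}^Nz_n(x)\varphi_n(y),\qquad z_n\in\mZ_n.
\]
A solution $v$ is \textit{non-scattering} if $v-v^{\inc}\in\mH^1(\Pi)$ for some incident field, which is then unique. The waveguide is \textit{perfectly invisible} if there is a non-scattering solution with $v^{\inc}=e^{ix}$. For $k<\pi$ this means $\mathcal{R}=0$, $\mathcal{T}=1$. A \textit{trapped mode} is a non zero non-scattering solution with $v^{\inc}=0$.

Real and imaginary parts of non-scattering solutions, as well as their even and odd parts in $x$, are non-scattering. So we work with real functions, and we denote by $\NS_0$ (resp. $\NS_1$) the space of even (resp. odd) non-scattering solutions. The index $\iota\in\{0,1\}$ will stand for the parity. As noticed in \cite{ChPa}, we have $\cos x\in\NS_0$. Hence the waveguide is perfectly invisible if and only if $\NS_1$ contains an element with $v^{\inc}=\sin x$.

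\subsection{Reduction to the aperture}

The Neumann eigenfunctions of $I$ are $e_0=(2\pi)^{-1/2}$ and, for $j\ge1$,
\[
e_j(x)=\pi^{-1/2}\sin(jx/2)\quad(j\mbox{ odd}),\qquad e_j(x)=\pi^{-1/2}\cos(jx/2)\quad(j\mbox{ even}).
\]
Put $\sigma_j:=j^2/4-1$. Then $\sigma_\iota=-\gamma^2$, where
\[
\gamma:=1\ \mbox{ if }\iota=0,\qquad\gamma:=\sqrt3/2\ \mbox{ if }\iota=1.
\]
Moreover $\sigma_2=0$, and $\sigma_j=s_j^2$ with $s_j:=\sqrt{j^2-4}/2>0$ for $j\ge3$.

Let $\mX$ be the space of the $g\in\mH^{-1/2}(\R)$ supported in $\overline I$. It is the dual of $\mH^{1/2}(I)$. The pairing is $\langle g,f\rangle=\sum_jg_jf_j$, where $g_j$, $f_j$ are the coefficients on $e_j$, and $\|g\|^2_{\mX}$ is equivalent to $\sum_jg_j^2/(1+j)$. Define
\[
\mY:=\{g\in\mX\,|\,\langle g,z\rangle=0\mbox{ for all }z\in\mZ_0+\dots+\mZ_N\},
\]
and let $\mY_\iota$ be its subspace of parity $\iota$. Since $e_2\in\mZ_0$, we have $g_2=0$ for $g\in\mY$.

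Let $g\in\mH^s(\R)$, $s\ge-1/2$, be supported in $\overline I$, and consider the equation $-p''-t_np=g$ with $p\in\mL^2(\R)$. If $n>N$, it has a unique solution. If $n\le N$, a solution must vanish outside $\overline I$, and by variation of constants it exists if and only if $g$ annihilates $\mZ_n$. In both cases we write $p=R_ng$. We have $p\in\mH^{s+2}(\R)$ and $\hat p=\hat g/(\xi^2-t_n)$, where the hat denotes the unitary Fourier transform. When $n\le N$, we also have $g_j=(j^2/4-t_n)p_j$. Finally, comparison with an integral gives
\begin{equation}\label{Symbol}
\frac{C^{-1}}{1+|\xi|}\le\sum_{n>N}\frac{1}{\xi^2-t_n}\le\frac{C}{1+|\xi|},\qquad\xi\in\R.
\end{equation}

To a solution $v$ we associate its trace $f:=v(\cdot,h)\in\mH^{1/2}(I)$ and its \textit{flux} $g:=\partial_yv(\cdot,h)\in\mX$.

\begin{lemma}\label{LemRed}
If $v\in\NS_\iota$, then $g\in\mY_\iota$ and
\begin{gather}
f=\sum_{n\le N}\sqrt{\kappa_n}\,z_n+\sum_{n\ge0}\kappa_nR_ng\quad\mbox{ on }I,\label{Strip}\\
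g_\iota\cos(\gamma d)=f_\iota\,\gamma\sin(\gamma d),\qquad f_j=-\frac{\coth(s_jd)}{s_j}\,g_j\quad(j\ge3).\label{Branch}
\end{gather}
If $g=0$, then $v=v^{\inc}$ in $\Pi$. Conversely, if $g\in\mY$, $f\in\mH^{1/2}(I)$ and $z_n\in\mZ_n$ have parity $\iota$ and satisfy (\ref{Strip}), (\ref{Branch}), then they come from an element of $\NS_\iota$.
\end{lemma}
\begin{proof}
In $\Pi$, write $v-v^{\inc}=\sum_nw_n(x)\varphi_n(y)$. Then $-w_n''-t_nw_n=\sqrt{\kappa_n}\,g$. Thus $g\in\mY$ and $w_n=\sqrt{\kappa_n}R_ng$, which gives (\ref{Strip}) and the claim for $g=0$. In the branch, write $v=\sum_jv_j(y)e_j(x)$. Then
\[
v_j''=\sigma_jv_j,\qquad v_j(h)=f_j,\qquad v_j'(h)=g_j,\qquad v_j'(h+d)=0.
\]
These equations are solvable exactly when (\ref{Branch}) holds and $g_2=0$. Conversely, the same formulas define a function in $\Pi$, with $v-v^{\inc}\in\mH^1(\Pi)$ by (\ref{Symbol}), and an $\mH^1$ function in the branch. The two have the same trace and the same flux on the aperture.
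\end{proof}

\subsection{A scalar equation for the height}

In this paragraph we treat the two parities together, in the following cases:
\begin{equation}\label{Cases}
k<\pi\ \mbox{ and }\ \iota\in\{0,1\},\qquad\mbox{ or }\qquad k\ge\pi,\ \ k\sqrt3/2\notin\pi\N\ \mbox{ and }\ \iota=1.
\end{equation}
On $\mY_\iota$, define the symmetric form
\[
b_d(g,\tilde g):=\frac2h\sum_{n\ge1}\langle\tilde g,R_ng\rangle+\sum_{j\ge3}\Big(\frac{1}{hs_j^2}+\frac{\coth(s_jd)}{s_j}\Big)g_j\tilde g_j.
\]
If $g\in\mY_1$ and $n\le N$, then $p=R_ng$ belongs to $\mH^1_0(0;\pi)$, and the Poincar\'e inequality gives
\begin{equation}\label{Pos}
\langle g,R_ng\rangle=\|p'\|^2-t_n\|p\|^2\ge0.
\end{equation}
Here and below, $\|\cdot\|$ is the norm of $\mL^2(\R)$. So all the terms of $b_d(g,g)$ are non negative, and by (\ref{Symbol}) the form $b_d$ is continuous and coercive on $\mY_\iota$. In the cases (\ref{Cases}), no $t_n$ is equal to $\iota/4$. Hence $e_\iota\notin\mZ_0+\dots+\mZ_N$, and we can define
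\[
\Phi(d):=\min\{b_d(g,g)\,|\,g\in\mY_\iota,\ g_\iota=1\}>0.
\]
The minimizer is unique. It is the only $g\in\mY_\iota$ with $g_\iota=1$ such that $b_d(g,\tilde g)=\lambda\,\tilde g_\iota$ for some $\lambda\in\R$ and all $\tilde g\in\mY_\iota$, and then $\lambda=\Phi(d)$.

\begin{proposition}\label{PropDisp}
In the cases (\ref{Cases}), $\NS_\iota$ contains an element with non zero flux if and only if $\sin(\gamma d)\ne0$ and
\begin{equation}\label{Disp}
\frac{\cot(\gamma d)}{\gamma}+\frac{1}{h\gamma^2}=\Phi(d).
\end{equation}
This flux is unique up to a factor. An element of $\NS_\iota$ with zero flux is a multiple of $\cos x$, and so is null if $\iota=1$.
\end{proposition}
\begin{proof}
For $g,\tilde g\in\mY_\iota$, we have
\begin{equation}\label{Piston}
\langle\tilde g,R_0g\rangle=-\frac{g_\iota\tilde g_\iota}{\gamma^2}+\sum_{j\ge3}\frac{g_j\tilde g_j}{s_j^2}.
\end{equation}
Let $v\in\NS_\iota$. Pairing (\ref{Strip}) with $\tilde g$ and using (\ref{Branch}), (\ref{Piston}), we get
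\begin{equation}\label{Var}
b_d(g,\tilde g)=\Big(f_\iota+\frac{g_\iota}{h\gamma^2}\Big)\tilde g_\iota\qquad\mbox{ for all }\tilde g\in\mY_\iota.
\end{equation}
If $g\neq0$, the choice $\tilde g=g$ shows that $g_\iota\ne0$, and we may take $g_\iota=1$. Then $g$ is the minimizer. Moreover (\ref{Branch}) forces $\sin(\gamma d)\ne0$ and $f_\iota=\cot(\gamma d)/\gamma$. This gives (\ref{Disp}).

Conversely, assume (\ref{Disp}). Let $g$ be the minimizer and define $f$, of parity $\iota$, by (\ref{Branch}) and $f_2=0$. Then (\ref{Var}) holds, which means that $f-\sum_n\kappa_nR_ng$ annihilates $\mY_\iota$, and hence $\mY$ by parity. This function thus lies in $\mZ_0+\dots+\mZ_N$, and Lemma \ref{LemRed} applies.

Finally, if $g=0$, then $f$ belongs both to $\mathrm{span}(e_\iota,e_2)$ and to the direct sum $\mZ_0+\dots+\mZ_N$. So $f$ is a multiple of $e_2$, and $v=v^{\inc}$ is a multiple of $\cos x$ in $\Pi$. By analyticity this holds in the whole waveguide.
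\end{proof}

\begin{proposition}\label{PropRoots}
In the cases (\ref{Cases}), for each $m\ge1$, Equation (\ref{Disp}) has exactly one root such that $\gamma d\in(m\pi;(m+1)\pi)$. It has exactly one root with $\gamma d\in(0;\pi)$ if $\iota=0$, and none if $\iota=1$. If $\iota=1$, all the roots satisfy $\cot(\gamma d)>1$.
\end{proposition}
\begin{proof}
The point is to multiply (\ref{Disp}) by the increasing function $\theta(d):=hd/(h+d)$. For $s>0$ or $s=i\gamma$, set
\[
\rho_s(d):=\theta(d)\Big(\frac{1}{hs^2}+\frac{\coth(sd)}{s}\Big)=\frac1{s^2}+\frac{h\,\psi(d)}{h+d},\qquad\psi(d):=\frac{sd\coth(sd)-1}{s^2}.
\]
We have $\psi(0^+)=0$ and
\[
\psi'(d)=\frac{\sinh(2sd)-2sd}{2s\sinh^2(sd)},\qquad\Big(\frac{\psi}{d}\Big)'=\frac{1}{s^2d^2}-\frac{1}{\sinh^2(sd)}.
\]
These two quantities are positive, for $s>0$ as well as for $s=i\gamma$ (away from the poles). Since $(h+d)^2\big(\psi/(h+d)\big)'=h\psi'+d^2(\psi/d)'$, the function $\rho_s$ is strictly increasing on each interval free of poles. Also $\rho_s>1/s^2$ on the first of these intervals, which is $(0;+\infty)$ if $s>0$. Now
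\[
\theta(d)\,b_d(g,g)=\frac{2\theta(d)}{h}\sum_{n\ge1}\langle g,R_ng\rangle+\sum_{j\ge3}\rho_{s_j}(d)\,g_j^2.
\]
Therefore $\theta\Phi$ is non decreasing. As $\Phi$ is clearly non increasing, it is continuous.

Equation (\ref{Disp}) reads $\theta\Phi+\rho_{i\gamma}=0$. On each interval $\gamma d\in(m\pi;(m+1)\pi)$, the left hand side is continuous and strictly increasing. It tends to $+\infty$ at the right end and, if $m\ge1$, to $-\infty$ at the left end. This proves the first claim.

If $\iota=0$, the function $g$ equal to $e_0$ on $I$ belongs to $\mY_0$ and has $g_j=0$ for $j\ge1$. Using it as a competitor, we find
\begin{equation}\label{UpperBound}
\Phi(d)<\frac2h\sum_{n\ge1}\frac{1}{|t_n|}=\frac1h-\cot h.
\end{equation}
So $\Phi$ is bounded, while $\cot d\to+\infty$ as $d\to0^+$, and there is one root in $(0;\pi)$.

If $\iota=1$ and $g_1=1$, then (\ref{Pos}) and (\ref{Piston}) give $\sum_{j\ge3}g_j^2/s_j^2\ge1/\gamma^2$. Hence $\theta\Phi\ge1/\gamma^2$. Since $\rho_{i\gamma}>-1/\gamma^2$ for $\gamma d\in(0;\pi)$, there is no root there. From $\coth(s_jd)/s_j\ge s_3/s_j^2$ we also get $\Phi\ge(1/h+s_3)/\gamma^2$. Thus at a root, $\cot(\gamma d)\ge s_3/\gamma=\sqrt{5/3}>1$.
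\end{proof}

\subsection{Components of the incident field}

At a root of (\ref{Disp}) we have a non-scattering solution, but it could be a trapped mode. To decide this, we look at what happens when one of the $z_n$ vanishes. In this paragraph, $k>0$ is arbitrary.

\begin{lemma}\label{LemTest}
Let $v\in\NS_\iota$ be such that $z_q=0$ for some $q\le N$, with $q\ge1$ if $\iota=0$. Then $p:=R_qg$ annihilates $\mZ_n$ for all $n\le N$, $n\ne q$, and
\begin{equation}\label{Ineq}
\sum_{n\ge0}\kappa_nE_n\le0,\qquad\mbox{ where }\quad E_n:=\int_\R\frac{(\xi^2-\iota/4)(\xi^2-t_q)}{\xi^2-t_n}\,|\hat p(\xi)|^2\,d\xi.
\end{equation}
\end{lemma}
\begin{proof}
The function $p\in\mH^{3/2}(\R)$ is supported in $\overline I$ and has parity $\iota$. For $n\le N$ and $z\in\mZ_n$, we have $0=\langle g,z\rangle=(t_n-t_q)\langle p,z\rangle$, whence the first claim. Set
\[
\tilde g:=-p''-(\iota/4)\,p\in\mX.
\]
Then $\tilde g$ annihilates $\mZ_n$ for $n\le N$, $n\ne q$, and $\tilde g_j=(j^2-\iota)p_j/4$. In particular $\tilde g_0=\tilde g_1=0$. Also $\tilde g_2=0$: by parity if $\iota=1$, and because $q\ne0$ if $\iota=0$. We pair (\ref{Strip}) with $\tilde g$. The incident field does not contribute and $\langle\tilde g,R_ng\rangle=E_n$. With (\ref{Branch}), this yields
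\[
\sum_{n\ge0}\kappa_nE_n=\langle\tilde g,f\rangle=-\sum_{j\ge3}\frac{\coth(s_jd)}{s_j}\,\frac{j^2-\iota}{4}\Big(\frac{j^2}{4}-t_q\Big)p_j^2\le0.\qedhere
\]
\end{proof}

\begin{proposition}\label{PropOdd}
If $v\in\NS_1$ has a non zero flux, then $z_q\ne0$ for all $q\le N$.
\end{proposition}
\begin{proof}
Assume that $z_q=0$. The function $p$ of Lemma \ref{LemTest} is odd and non zero. We contradict (\ref{Ineq}) by showing that $E_q>0$ and that all the other $E_n$ are non negative.

\step We have $E_q=\|p'\|^2-\|p\|^2/4>0$, because $\|p'\|\ge\|p\|$.

\step For $n\le N$, $n\ne q$, the function $r:=R_np\in\mH^{7/2}(\R)$ is odd and supported in $\overline I$. By Lemma \ref{LemPoincare} i) in the Annex,
\[
E_n=\int_\R(\xi^2-1/4)(\xi^2-t_q)(\xi^2-t_n)\,|\hat r|^2\,d\xi\ge0.
\]

\step For $n>N$, set $\phi(t):=(t-1/4)(t-t_q)/(t-t_n)$. This is an affine function plus $(t_n-1/4)(t_n-t_q)/(t-t_n)$. Since $t_n<0\le t_q$, it is convex on $[0;+\infty)$. From $\phi(1/4)=0\le\phi(1)$ we get $\phi'(1)\ge0$. Bounding $\phi$ from below by its tangent at $1$, we obtain
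\[
E_n\ge\phi(1)\|p\|^2+\phi'(1)\,(\|p'\|^2-\|p\|^2)\ge0.\qedhere
\]
\end{proof}

\subsection{All the invisible heights}

Assume first that we are in one of the cases (\ref{Cases}) with $\iota=1$. By Propositions \ref{PropDisp} and \ref{PropRoots}, $\NS_1$ is non trivial for exactly one $d$ with $\gamma d\in(m\pi;m\pi+\pi/4)$, for each $m\ge1$, and for no other $d$. It is then spanned by one function, for which no $z_q$ vanishes according to Proposition \ref{PropOdd}. When $N=0$, its incident field is thus a non zero multiple of $\sin x$.

Now let $k\ge\pi$ be arbitrary, and suppose that $v\in\NS_1$ has the incident field $\sin x$. Then $z_1=0$, so $g=0$ by Proposition \ref{PropOdd}. Hence $v=\sin x$ in $\Pi$, and everywhere by analyticity. But $\sin x$ does not satisfy the Neumann condition on the vertical walls. Going back to the original variables, we have proved the following statement.

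\begin{theorem}\label{ThmInv}
i) Let $k\in(0;\pi)$. There is a sequence $(L_m)_{m\ge1}$, with
\begin{equation}\label{Window}
1+\frac{2\pi}{k\sqrt3}\,m<L_m<1+\frac{2\pi}{k\sqrt3}\Big(m+\frac14\Big),
\end{equation}
such that for $L>1$ we have $\mathcal{R}=0$, $\mathcal{T}=1$ in $\Om_L$ if and only if $L$ is one of the $L_m$.\\[3pt]
ii) Let $k\ge\pi$. Then $\Om_L$ is perfectly invisible for no $L>1$.\\[3pt]
iii) Let $k\ge\pi$ with $k\sqrt3/2\notin\pi\N$. There is a sequence $(L_m)_{m\ge1}$ satisfying (\ref{Window}) such that Problem (\ref{Pb}) has a non zero odd non-scattering solution if and only if $L$ is one of the $L_m$. This solution is unique up to a factor, and its incident field involves all the transverse modes $\varphi_0,\dots,\varphi_N$.
\end{theorem}

\begin{remark}
The assumption $S_{12}^\infty\ne0$ of \cite{ChPa} holds for all $k\in(0;\pi)$. Otherwise, in the waveguide with an infinite branch, there would be a non zero bounded odd solution whose restriction to $\Pi$ is in $\mH^1(\Pi)$. We may take it real. It satisfies (\ref{Strip}) with $z_0=0$, and $f_j=-g_j/s_j$ for $j\ge3$. The proofs of Lemma \ref{LemTest} and Proposition \ref{PropOdd} use nothing else. They give $g=0$, and the solution vanishes.
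\end{remark}

\section{Trapped modes}\label{SecTrap}

By Proposition \ref{PropOdd} and Lemma \ref{LemRed}, there are no odd trapped modes, whatever $k$ and $L$. So we take $\iota=0$ in this section.

\subsection{All the trapping heights}

Let $k<\pi$. The incident field of any $v\in\NS_0$ is of the form $c\cos x$, and $v-c\cos x$ is a solution with finite energy and with the same flux as $v$. By Proposition \ref{PropDisp}, trapped modes exist exactly at the roots of (\ref{Disp}), and are then unique up to a factor. By Proposition \ref{PropRoots}, for each $m\ge1$ there is exactly one root $d=m\pi-\delta$ with $\delta\in(0;\pi)$. It satisfies $\cot\delta=1/h-\Phi(d)$. From $\Phi>0$ and (\ref{UpperBound}), we deduce
\[
\cot h<\cot\delta<1/h,\qquad\mbox{ that is }\qquad\arctan h<\delta<h.
\]
The corresponding height is $L=m\pi/k+1-\delta/k$. For larger wavenumbers we have the following result, proved in \S\ref{ParProofEven}.

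\begin{lemma}\label{LemEven}
Let $k\ge\pi$. If $v\in\NS_0$ has a non zero flux, then $z_N\ne0$.
\end{lemma}

\noindent For $k\ge\pi$, an even trapped mode would therefore have zero flux, and would vanish by Lemma \ref{LemRed} and analyticity. We arrive at the main result of this section.

\begin{theorem}\label{ThmTrap}
i) Let $k\in(0;\pi)$. There is a sequence $(L'_m)_{m\ge1}$, with
\[
\frac{m\pi}{k}<L'_m<\frac{m\pi}{k}+1-\frac{\arctan k}{k},
\]
such that for $L>1$ Problem (\ref{Pb}) has a trapped mode if and only if $L$ is one of the $L'_m$. This trapped mode is even in $x$ and unique up to a factor.\\[3pt]
ii) Let $k\ge\pi$. Then Problem (\ref{Pb}) has a trapped mode for no $L>1$.
\end{theorem}

\begin{remark}
For $k=0.8\pi$, the theorems give $L_1\in(2.44;2.81)$, $L'_1\in(1.25;1.78)$ and $L'_2\in(2.5;3.03)$. The first values reported in the computations of \cite{ChPa} are $2.5756$ for invisibility and $2.5524$ for trapping. They correspond to $L_1$ and $L'_2$, and there is one smaller trapping height.
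\end{remark}

\subsection{Proof of Lemma \ref{LemEven}}\label{ParProofEven}

Assume that $z_N=0$ and apply Lemma \ref{LemTest} with $q=N\ge1$. The function $p$ is even, non zero, and orthogonal to $\cos x$. Lemma \ref{LemPoincare} ii) gives
\begin{equation}\label{ThreeFifths}
\|p'\|^2\ge\tfrac35\,\|p\|^2.
\end{equation}

\step We have $E_N=\|p'\|^2>0$.

\step For $n<N$, the function $r:=(R_np)'\in\mH^{5/2}(\R)$ is odd and supported in $\overline I$. By Lemma \ref{LemPoincare} i),
\[
E_n=\int_\R(\xi^2-t_N)(\xi^2-t_n)\,|\hat r|^2\,d\xi\ge0.
\]

\step For $n>N$, the function $t\mapsto t(t-t_N)/(t-t_n)$ is convex on $[0;+\infty)$, because $t_n(t_n-t_N)>0$. Bounding it from below by its tangent at $t_N$, we get
\begin{equation}\label{Tangent}
E_n\ge\frac{t_N}{t_N-t_n}\,\big(\|p'\|^2-t_N\|p\|^2\big).
\end{equation}
Since $N\pi\le h<(N+1)\pi$, we have $0\le t_N<1-N^2/(N+1)^2$. If $N\ge2$, then $t_N<5/9<3/5$. So $E_n\ge0$ by (\ref{ThreeFifths}), and this contradicts (\ref{Ineq}). If $N=1$, then $t_1<3/4$, so that $\|p'\|^2-t_1\|p\|^2\ge-\|p'\|^2/4$. Moreover
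\[
0\le\frac{t_1}{t_1-t_n}=\frac{h^2/\pi^2-1}{n^2-1}\le\frac{3}{n^2-1},\qquad\sum_{n\ge2}\frac{1}{n^2-1}=\frac34.
\]
From (\ref{Tangent}) we obtain $\sum_{n\ge1}E_n\ge(1-9/16)\|p'\|^2>0$. As $E_0\ge0$ and $\kappa_n=2/h$ for all $n\ge1$, this again contradicts (\ref{Ineq}).\qed

\section{Staircase geometries}\label{SecStair}

\subsection{Setting}

Let $k\in(0;\pi)$, $M\ge1$ and $H_1,\dots,H_M>0$. For $L>H_1$, let $G_L$ be the even step function such that
\[
G_L=L\ \mbox{ on }[0;\ell),\qquad G_L=H_\nu\ \mbox{ on }(\nu\ell;(\nu+1)\ell),\ 1\le\nu\le M,\qquad G_L=1\ \mbox{ on }((M+1)\ell;+\infty).
\]
At a jump, $G_L$ takes the smaller of its two limits. The $H_\nu$ need not be ordered. We consider Problem (\ref{Pb}) in $\tilde\Om_L:=\{(x,y)\,|\,0<y<G_L(x)\}$, where $\cos(kx)$ is still a solution. We do not know whether the coupling coefficient $S^\infty_{12}$ is non zero in this generality, and the proof below does not need it.

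We multiply lengths by $k$ again, and now set $H:=kH_1$ and $d:=k(L-H_1)$. The branch is $I\times(H;H+d)$ and the aperture is $I\times\{H\}$. Let $D_d$ be the part of the waveguide where $|x|<x_\star:=(M+2)\pi$, and let $D:=D_0$ be the same domain without the branch. For $u,w\in\mH^1(D_d)$ of the same parity, define
\[
u^{(n)}:=\int_0^hu(x_\star,y)\varphi_n(y)\,dy,\qquad c_d(u,w):=\int_{D_d}(\nabla u\cdot\nabla w-uw)+2\sum_{n\ge1}\beta_nu^{(n)}w^{(n)},
\]
with $\beta_n:=\sqrt{-t_n}$.

\subsection{Existence of perfectly invisible and trapped modes}

\begin{proposition}\label{PropCount}
Let $\iota\in\{0,1\}$. There is $K\in\N$ such that for all $m>K$, the following holds for some $d$ with $\gamma d\in((m-K)\pi;m\pi)$. There is a non zero solution $u$ of parity $\iota$ and a constant $c$ such that $u-c\sin x$ decays exponentially as $x\to+\infty$. If $\iota=0$, then $c=0$.
\end{proposition}
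\begin{proof}
Let $\mathrm{V}_d$ be the space of the real $u\in\mH^1(D_d)$ of parity $\iota$ with $u^{(0)}=0$. Let $\lambda_1(d)\le\lambda_2(d)\le\dots$ be the eigenvalues of $c_d$ on $\mathrm{V}_d$, relative to the inner product of $\mL^2(D_d)$. Stretching the branch and using the min-max principle, one sees that they are continuous in $d>0$.

If $\gamma d=m\pi$, then $c_d$ is negative definite on the span of the $m$ functions equal to $e_\iota(x)\sin((\nu-1/2)\pi(y-H)/d)$ in the branch and to zero elsewhere, $1\le\nu\le m$. Thus $\lambda_m(d)<0$.

In the other direction, allowing jumps across the aperture lowers the eigenvalues. After this cut, $D$ contributes a fixed number $K_0$ of non positive eigenvalues. The branch has the eigenvalues $\sigma_j+(\nu\pi/d)^2$, with $j$ of parity $\iota$ and $\nu\in\N$, and at most $\gamma d/\pi+2$ of them are non positive. So $\lambda_m(d)>0$ if $\gamma d=(m-K)\pi$ with $K:=K_0+3$.

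Hence $\lambda_m(d)=0$ for some $d$ in between. If $u$ is a corresponding eigenfunction, there is $\alpha\in\R$ such that $c_d(u,w)=2\alpha\,w^{(0)}$ for all $w\in\mH^1(D_d)$ of parity $\iota$. We obtain a solution in the whole waveguide by setting
\[
u=\alpha\sin(x-x_\star)\,\varphi_0+\sum_{n\ge1}u^{(n)}e^{-\beta_n(x-x_\star)}\varphi_n(y)\qquad\mbox{ for }x>x_\star
\]
and extending by parity. Note that $\sin(x-x_\star)=\pm\sin x$. If $\iota=0$, take $w=\cos x$. This function satisfies the Neumann condition on all of $\partial D_d$, so $c_d(u,w)=0$. As $w^{(0)}\ne0$, we get $\alpha=0$.
\end{proof}

For $\iota=0$, this provides trapped modes. For $\iota=1$, either $c\ne0$, and the solution $\cos x+iu/c$ shows that $\mathcal{R}=0$ and $\mathcal{T}=1$, or $u$ is an odd trapped mode. The next lemma, proved in \S\ref{ParProofStair}, rules out the second possibility for large $m$.

\begin{lemma}\label{LemNoOdd}
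For $d$ large enough, there are no odd trapped modes.
\end{lemma}

\begin{theorem}\label{ThmStair}
Let $k\in(0;\pi)$ and $H_1,\dots,H_M>0$ be arbitrary. There is $C>0$ such that every interval of length $C$ in $(H_1;+\infty)$ contains a height $L$ for which $\mathcal{R}=0$, $\mathcal{T}=1$ in $\tilde\Om_L$, and a height $L$ for which $\tilde\Om_L$ supports a trapped mode.
\end{theorem}

\subsection{Proof of Lemma \ref{LemNoOdd}}\label{ParProofStair}

In this paragraph $\gamma=\sqrt3/2$, the index $j$ is odd and functions are complex valued. Let $\mW$ be the space of odd functions in $\mH^1(D)$, with dual $\mW'$. For $u\in\mW$, write $u_j:=\int_Iu(x,H)e_j(x)\,dx$. For $\Re e\,\zeta>0$, set $\tau_j(\zeta):=s_j\tanh(s_j\zeta)$ and define the symmetric bilinear form
\[
a_\zeta(u,w):=c_0(u,w)-iu^{(0)}w^{(0)}-iu_1w_1+\sum_{j\ge3}\tau_j(\zeta)\,u_jw_j.
\]
Let $A(\zeta):\mW\to\mW'$ be the associated operator, and let $A_\infty$ be the one obtained with $s_j$ in place of $\tau_j(\zeta)$. The latter is the sum of a coercive and a compact operator. We have
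\begin{equation}\label{Series}
A(\zeta)=A_\infty+\sum_{j\ge3}(\tau_j(\zeta)-s_j)P_j,\qquad\tau_j(\zeta)-s_j=2s_j\sum_{\nu\ge1}(-1)^\nu e^{-2\nu s_j\zeta},
\end{equation}
where $P_j$, associated with $u_jw_j$, has rank one and is bounded uniformly in $j$. So $A(\zeta)$ is a holomorphic family of Fredholm operators of index zero. When $A(\zeta)$ is invertible, define $u,v\in\mW$ and $F(\zeta)\in\Cplx$ by
\begin{equation}\label{DefUV}
a_\zeta(u,w)=w_1,\qquad a_\zeta(v,w)=w^{(0)}\qquad\mbox{ for all }w\in\mW,\qquad\quad F(\zeta):=u^{(0)}.
\end{equation}

Suppose that $U$ is an odd trapped mode for the value $d$. Then $U^{(0)}=0$, and its flux satisfies $g_j=-\tau_j(d)U_j$ for $j\ge3$. Green's formula gives $a_d(U,w)=(g_1-iU_1)\,w_1$ for all $w\in\mW$. If $A(d)$ is invertible, $U|_D$ is thus a non zero multiple of $u$, and $F(d)=0$. So it suffices to prove that \textit{for large real $d$, $A(d)$ is invertible and $F(d)\ne0$}. We proceed in four steps.

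\step\textit{The operator $A(d_0)$ is invertible for some $d_0>0$.} If $d$ is real and $A(d)U=0$, the imaginary part of $a_d(U,\overline U)$ gives $U^{(0)}=U_1=0$. In particular the kernel is stable under conjugation. If the claim were false, we could choose real functions $U^\nu\in\ker A(1+1/\nu)$ of norm one. Since $A(1)$ is Fredholm and $A(1)U^\nu\to0$, a subsequence converges to some $U\in\ker A(1)$ of norm one. By symmetry, $(a_{1+1/\nu}-a_1)(U^\nu,U)=0$. Multiplying by $\nu$ and passing to the limit, we get $\sum_{j\ge3}\tau_j'(1)U_j^2=0$. As $\tau'_j(1)>0$, all the $U_j$ vanish. Then $U=\partial_yU=0$ on the aperture, and $U=0$ by unique continuation, which is absurd.

By the analytic Fredholm theorem, $A(\zeta)$ is now invertible outside a discrete set, and $F$ is meromorphic in $\Re e\,\zeta>0$.

\step\textit{For $\zeta=d_0$, the functions $u$, $v$ in (\ref{DefUV}) satisfy}
\begin{equation}\label{Corner}
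u_jv_j\sim c_\star\,j^{-\mu_\star}\quad\mbox{ as }j\to+\infty,\qquad\mbox{ for some }c_\star\in\Cplx\setminus\{0\},\ \mu_\star>0.
\end{equation}
Let $U$ be $u$ or $v$, and $g:=\partial_yU(\cdot,H)$. Then $g_j=-\tau_j(d_0)U_j$ for $j\ge3$. Extend $U$ to the branch by
\[
\Big(U_1\cos(\gamma(y-H))+\frac{g_1}{\gamma}\sin(\gamma(y-H))\Big)e_1(x)+\sum_{j\ge3}U_j\,\frac{\cosh(s_j(H+d_0-y))}{\cosh(s_jd_0)}\,e_j(x).
\]
This gives an $\mH^1$ solution of $\Delta U+U=0$ in $D_{d_0}$, with the Neumann condition on all the walls except the top of the branch. In particular $g$ is analytic on $I$.

We claim that $g\not\equiv0$. Otherwise $U=U_1\cos(\gamma(y-H))\,e_1(x)$ in the branch, and so in $D$. Since $0<\gamma h<\pi$, the Neumann conditions at $y=0$ and $y=h$ near $x=x_\star$ force $U_1=0$. Then $U=0$, in contradiction with (\ref{DefUV}).

At the point $(\pi,H)$, the boundary has a corner of angle $3\pi/2$. Write $(x,y)=(\pi-r\sin\vartheta,H+r\cos\vartheta)$ with $\vartheta\in(0;3\pi/2)$. For $r\le r_0$ small, separation of variables gives $U=\sum_{n\ge0}\alpha_nJ_{2n/3}(r)\cos(2n\vartheta/3)$, where the $J_{2n/3}$ are Bessel functions. The aperture corresponds to $\vartheta=\pi/2$, so that
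\[
g(\pi-r)=\sum_{n\ge1}\frac{2n}{3}\,\alpha_n\sin\frac{n\pi}{3}\ \frac{J_{2n/3}(r)}{r}=r^{-1/3}\Psi_1(r^2)+r^{1/3}\Psi_2(r^2),
\]
where $\Psi_1$, $\Psi_2$ collect the terms with $n\equiv1$ and $n\equiv2$ modulo $3$. These two functions are holomorphic near $0$. Indeed, $\alpha_nJ_{2n/3}(r_0)$ is bounded, and $\Gamma(\nu+1)(r/2)^{-\nu}J_\nu(r)\to1$ as $\nu\to+\infty$, uniformly for bounded complex $r$. They are not both null, because $g$ is analytic and non zero on $I$. Hence $g(\pi-r)\sim b\,r^{\mu-1}$ with $b\ne0$ and $\mu\in\{2/3,4/3\}+2\N$. Note that $\cos(\pi\mu/2)\ne0$. The part of $g$ located away from $\pm\pi$ is smooth and has rapidly decaying coefficients. Applying (\ref{Erdelyi}) to each of the two terms above, we get
\[
g_j=\frac{2\sin(j\pi/2)}{\sqrt\pi}\int_0^\pi g(\pi-r)\cos\frac{jr}{2}\,dr\ \sim\ \frac{2\sin(j\pi/2)}{\sqrt\pi}\ b\,\Gamma(\mu)\cos\frac{\pi\mu}{2}\,\Big(\frac j2\Big)^{-\mu}.
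\]
Since $U_j=-g_j/\tau_j(d_0)$, $\tau_j(d_0)\sim j/2$ and $\sin^2(j\pi/2)=1$, we obtain (\ref{Corner}).

\step\textit{The function $F$ is not identically zero.} By (\ref{Corner}), there is $j_0$ such that $\Re e\,(u_jv_j/c_\star)>0$ for $j\ge j_0$. Write $2s_j=\sqrt{j^2-4}=n_j\sqrt{Q_j}$, where $n_j$, $Q_j$ are integers and $Q_j$ is squarefree. If $\varpi\ge5$ is prime and $j=\varpi-2$, then $j^2-4=\varpi(\varpi-4)$, so $\varpi$ divides $Q_j$. Thus $Q_j$ takes infinitely many values. We choose one of them, $Q$, which is not taken for $j<j_0$, and we set $\mathcal{J}:=\{j\,|\,Q_j=Q\}$. Then
\begin{equation}\label{NonZero}
\sum_{j\in\mathcal{J}}\tau_j'(d_0)\,u_jv_j\ne0.
\end{equation}
Fix $\eta\in\R$. By the theorems of Besicovitch and Kronecker (see the Annex), there are real numbers $\eta_\nu$ such that $e^{i\eta_\nu\sqrt Q}\to e^{i\eta\sqrt Q}$, and $e^{i\eta_\nu\sqrt{Q'}}\to1$ for every other squarefree $Q'$. By (\ref{Series}) and dominated convergence, in operator norm,
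\[
A(d_0+i\eta_\nu)\ \longrightarrow\ B(\eta):=A(d_0)+\sum_{j\in\mathcal{J}}\big(\tau_j(d_0+i\eta)-\tau_j(d_0)\big)P_j.
\]
For small $\eta$, $B(\eta)$ is invertible, and so is $A(d_0+i\eta_\nu)$ for large $\nu$. Let $u_\eta$ be the image by $B(\eta)^{-1}$ of the functional $w\mapsto w_1$. If $F\equiv0$, then $u_\eta^{(0)}=\lim F(d_0+i\eta_\nu)=0$ for all small $\eta$. Differentiating at $\eta=0$ and using the definition of $v$, we find
\[
0=\frac{d}{d\eta}u_\eta^{(0)}\Big|_{\eta=0}=-\langle B'(0)u,v\rangle=-i\sum_{j\in\mathcal{J}}\tau'_j(d_0)\,u_jv_j.
\]
This contradicts (\ref{NonZero}).

\step\textit{Conclusion.} Let $\Lambda$ be the set of finite sums of the numbers $2s_j$, with repetitions and including $0$. It has finitely many points in each bounded interval. Call \textit{Dirichlet series} a sum $\sum_{\lambda\in\Lambda}C_\lambda e^{-\lambda\zeta}$, with scalar or operator coefficients, which converges absolutely in some right half-plane. This class is stable under sums and products. A non zero scalar Dirichlet series is equivalent to its first non zero term as $\zeta\to+\infty$, and so has no large real zeros.

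Choose $K_1:\Cplx^r\to\mW'$ and $K_2:\mW\to\Cplx^r$ such that $A_\infty+K_1K_2$ is invertible. By (\ref{Series}) and a Neumann series, $T(\zeta):=(A(\zeta)+K_1K_2)^{-1}$ exists for large $\Re e\,\zeta$ and is a Dirichlet series. The operator $A(\zeta)$ is then invertible exactly when $\delta(\zeta):=\det(\mathrm{Id}-K_2T(\zeta)K_1)\ne0$, and in that case
\[
A^{-1}=T+TK_1(\mathrm{Id}-K_2TK_1)^{-1}K_2T.
\]
By Cramer's rule, $\delta$ and $\delta F$ are scalar Dirichlet series. By the first and third steps, neither is identically zero. So for large real $d$, we have $\delta(d)\ne0$ and $F(d)\ne0$.\qed

\section{Conclusion}\label{SecConclu}

For the strip with one branch one wavelength wide, we have found all the pairs $(k,L)$ which give perfect invisibility or trapped modes. The restriction $k<\pi$ made in \cite{ChPa} turns out to be necessary, while the assumptions on the limit scattering matrices can be dropped. For staircases our result is less complete. We obtain existence for every $k<\pi$ and all heights of the steps, but we do not count the solutions exactly and we say nothing about $k\ge\pi$. Wider branches, in which several modes of the same parity propagate, and Dirichlet boundary conditions are not covered by this work.

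\section*{Annex}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We first prove the two inequalities of Poincar\'e type used in Sections \ref{SecInv} and \ref{SecTrap}.

\begin{lemma}\label{LemPoincare}
i) Let $r\in\mH^m(\R)$ be odd and supported in $\overline I$, and let $a_1,\dots,a_m\le1$. Then
\[
\int_\R(\xi^2-a_1)\cdots(\xi^2-a_m)\,|\hat r|^2\,d\xi\ge0.
\]
ii) Let $p\in\mH^1(\R)$ be even, supported in $\overline I$ and orthogonal to $\cos x$. Then $\|p'\|^2\ge\frac35\|p\|^2$.
\end{lemma}
\begin{proof}
i) The product is a polynomial in $\xi^2-1$ with non negative coefficients. The even powers give non negative integrals. The power $2\nu+1$ gives $\|w'\|^2-\|w\|^2$ with $w:=(\partial_x^2+1)^\nu r$. This is non negative because $w$ is odd and its restriction belongs to $\mH^1_0(0;\pi)$.

ii) The first two even Dirichlet eigenvalues of $I$ are $1/4$ and $9/4$, and the first eigenfunction is $\phi:=\pi^{-1/2}\cos(x/2)$. With the inner product of $\mL^2(I)$, this gives $\|p'\|^2\ge\frac94\|p\|^2-2(p,\phi)^2$. Since $(\phi,e_2)=4/(3\pi)$ and $(p,e_2)=0$, we have $(p,\phi)^2\le(1-16/(9\pi^2))\|p\|^2$. Hence $\|p'\|^2\ge(1/4+32/(9\pi^2))\|p\|^2$, and the constant exceeds $3/5$ because $\pi^2<10$.
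\end{proof}

Section \ref{SecStair} relies on the following classical results. If $\mu>0$ and $\chi\in\mathscr{C}^\infty([0;+\infty))$ has bounded support, then \cite[\S2.8]{Erde}
\begin{equation}\label{Erdelyi}
\int_0^{+\infty}\chi(r)\,r^{\mu-1}\cos(\omega r)\,dr=\chi(0)\,\Gamma(\mu)\cos\frac{\pi\mu}{2}\ \omega^{-\mu}+o(\omega^{-\mu})\qquad\mbox{ as }\omega\to+\infty.
\end{equation}
The square roots of distinct squarefree positive integers are linearly independent over $\mathbb{Q}$ (Besicovitch \cite{Besi}). If $\omega_1,\dots,\omega_n$ are real and linearly independent over $\mathbb{Q}$, then the curve $\eta\mapsto(e^{i\eta\omega_1},\dots,e^{i\eta\omega_n})$, $\eta\in\R$, is dense in the torus (Kronecker, see \cite[Chap.~XXIII]{HaWr}). A diagonal argument then provides the sequence $(\eta_\nu)$ of \S\ref{ParProofStair}.

\begin{thebibliography}{99}
\bibitem{BeBC} A. Bera, A.-S. Bonnet-Ben Dhia, L. Chesnel. A continuation method for building invisible obstacles in waveguides. arXiv:2005.06939.
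\bibitem{Besi} A.S. Besicovitch. On the linear independence of fractional powers of integers. \textit{J. London Math. Soc.}, 15:3--6, 1940.
\bibitem{BlPS} E. Bl{\aa}sten, L. P\"aiv\"arinta, J. Sylvester. Corners always scatter. \textit{Commun. Math. Phys.}, 331:725--753, 2014.
\bibitem{BoCN} A.-S. Bonnet-Ben Dhia, L. Chesnel, S.A. Nazarov. Perfect transmission invisibility for waveguides with sound hard walls. \textit{J. Math. Pures Appl.}, 111:79--105, 2018.
\bibitem{BoNa} A.-S. Bonnet-Ben Dhia, S.A. Nazarov. Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies. \textit{Acoust. Phys.}, 59:633--639, 2013.
\bibitem{CaDN} G. Cardone, T. Durante, S.A. Nazarov. Embedded eigenvalues of the Neumann problem in a strip with a box-shaped perturbation. arXiv:1512.06891.
\bibitem{Ches} L. Chesnel. A few techniques to achieve invisibility in waveguides. Lecture notes, arXiv:2511.09172.
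\bibitem{ChHN} L. Chesnel, J. Heleine, S.A. Nazarov. Acoustic passive cloaking using thin outer resonators. arXiv:2105.00922.
\bibitem{ChNP} L. Chesnel, S.A. Nazarov, V. Pagneux. Invisibility and perfect reflectivity in waveguides with finite length branches. \textit{SIAM J. Appl. Math.}, 78(4):2176--2199, 2018.
\bibitem{ChPa} L. Chesnel, V. Pagneux. Simple examples of perfectly invisible and trapped modes in waveguides. \textit{Quart. J. Mech. Appl. Math.}, 71(3):297--315, 2018. arXiv:1709.08710.
\bibitem{ChPa2} L. Chesnel, V. Pagneux. From zero transmission to trapped modes in waveguides. arXiv:1812.04964.
\bibitem{ElHu} J. Elschner, G. Hu. Corners and edges always scatter. \textit{Inverse Problems}, 31:015003, 2015.
\bibitem{Erde} A. Erd\'elyi. \textit{Asymptotic Expansions}. Dover, 1956.
\bibitem{EvLV} D.V. Evans, M. Levitin, D. Vassiliev. Existence theorems for trapped modes. \textit{J. Fluid Mech.}, 261:21--31, 1994.
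\bibitem{HaWr} G.H. Hardy, E.M. Wright. \textit{An Introduction to the Theory of Numbers}. Oxford University Press, 5th edition, 1979.
\bibitem{LiMc} C.M. Linton, P. McIver. \textit{Handbook of Mathematical Techniques for Wave/Structure Interactions}. Chapman \& Hall/CRC, 2001.
\bibitem{ZhLL} J. Zhou, W. Lu, Y.Y. Lu. Existence of Friedrich-Wintgen bound states in the continuum: cavity with a thin waveguide opening. arXiv:2505.12297.
\end{thebibliography}

\end{document}
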